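\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\op}{\overline P}

\title{Askey--Wilson moments by differentiating under the integral sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Kim--Stanton formula for the moments
of the Askey--Wilson polynomials. The integrand and the value of the Askey--Wilson
integral depend on the parameter $a$ through the same function,
$(aduv;q)_\infty/(au,av;q)_\infty$, taken at $(u,v)=(z,1/z)$ and at $(u,v)=(b,c)$
respectively. The $q$-derivatives of this function obey the $q$-Pascal rule, and
they are the sums that appear in the formula. We use no orthogonality relation,
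combinatorial model or hypergeometric transformation, and no summation beyond the
$q$-binomial theorem.
\end{abstract}

\maketitle

\section{The theorem and its earlier proofs}

Write $(y)_n=\prod_{i=0}^{n-1}(1-yq^i)$ and $(y_1,y_2,\dots)_n=(y_1)_n(y_2)_n\cdots$.
Square brackets denote $q$-binomial and $q$-multinomial coefficients. These, and the
ordinary binomial coefficients, are zero unless all the factorials in them have
nonnegative integer arguments. The coefficient of $y^j$ in $f$ is $[y^j]f$.

Let $0<q<1$ and $a,b,c,d\in(-1,1)$, with $a\ne0$. Put $z=e^{i\theta}$ and
$x=\cos\theta$. Write $\int$ for $\int_{-\pi}^{\pi}d\theta$, and $\prod_\xi$ for the
product over $\xi=a,b,c,d$. The Askey--Wilson weight \cite{AW}, functional and
moments are
\[
w=\frac{(z^2,z^{-2})_\infty}{\prod_\xi(\xi z,\xi/z)_\infty},\qquad
L(f)=\frac{\int fw}{\int w},\qquad \mu_n=L(x^n).
\]
The restrictions on the parameters lose nothing. The formulas below extend by
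analytic continuation to identities of rational functions in $a,b,c,d,q$.
For $n,k,m\ge0$ set
\[
C(n,k)=\binom{n}{\frac{n-k}2}-\binom{n}{\frac{n-k}2-1},\qquad
\op(n,m)=\sum_{t\ge0}C(n,m+2t)(-1)^tq^{\binom{t+1}2}\qb{m+t}{t}.
\]

\begin{theorem}[Kim and Stanton {\cite[Theorem 5.2]{KS}}]\label{main}
For all $n\ge0$,
\[
2^n\mu_n=\sum_{\alpha,\beta,\gamma,\delta\ge0}a^\alpha b^\beta c^\gamma d^\delta\,
\op(n,\alpha+\beta+\gamma+\delta)
\qb{\alpha+\beta+\gamma+\delta}{\alpha,\beta,\gamma,\delta}
\frac{(ad)_{\beta+\gamma}(ac)_\beta(bd)_\gamma}{(abcd)_{\beta+\gamma}}.
\]
\end{theorem}

Unlike the earlier double sum of Corteel, Stanley, Stanton and Williams \cite{CSSW},
this formula shows at sight that $2^n(abcd)_n\mu_n\in\mathbb Z[a,b,c,d,q]$.

\subsection*{Earlier proofs}
We know of three routes to Theorem~\ref{main}.
\begin{enumerate}
\item The original proof \cite{KS} extends the Ismail--Stanton--Viennot matching
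model \cite{ISV} for integrals of products of $q$-Hermite polynomials. It counts
crossings of matchings on five blocks according to ten parameters, sums a sixfold
infinite series, and divides by the Askey--Wilson integral. It quotes the explicit
form of $\op$ from Josuat-Verg\`es \cite{JV} and Cigler--Zeng \cite{CZ}.

\item Kim and Stanton's second proof \cite[\S2]{KS2} adds the four parameters one
at a time. It quotes the Askey--Wilson connection coefficient formula
\cite[(6.4)]{AW}, the orthogonality relations, and the formula for $\op$. It arrives
at a different sum, which the transformation \cite[(III.8)]{GR} converts into
Theorem~\ref{main}. A lattice path model building on this method is given in
\cite{CJKK}.

\item Szab\l owski \cite{Sz}, shortly before \cite{KS}, evaluated $L$ on the
$q$-Hermite polynomials. Given the expansion \eqref{xH} below, his result is
equivalent to Theorem~\ref{main}. His tools are $q$-Hermite orthogonality, Rogers'
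linearization formula, and Carlitz's shifted generating functions for the
Rogers--Szeg\H o polynomials.
\end{enumerate}

\subsection*{What is new}
Our contribution is the proof in Section~\ref{proof}; we claim no new formula. The
point is to write the Askey--Wilson integral in the form \eqref{same}, with the same
function on both sides, and to $q$-differentiate it in $a$. The polynomial identity
\eqref{key} then does the work of the crossing count in (1), of the connection formula
and transformation in (2), and of the Rogers and Carlitz formulas in (3). The summand
appears directly in the form stated in Theorem~\ref{main}.

We also prove the part of the Askey--Wilson integral that we need, and we derive
$\op$. The only facts we assume are Cauchy's theorem, the $q$-Pascal rules, and the
$q$-binomial theorem \cite[\S1.3]{GR} with its two finite cases:
\begin{equation}\label{qbin}
\frac{(ry)_\infty}{(y)_\infty}=\sum_{i\ge0}\frac{(r)_i}{(q)_i}y^i,\qquad
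(y)_N=\sum_{i\ge0}(-1)^iq^{\binom i2}\qb Ni y^i,\qquad
\frac1{(y)_{N+1}}=\sum_{i\ge0}\qb{N+i}{i}y^i.
\end{equation}

Several ingredients are borrowed. Lemma~\ref{AWint} is proved by the known
functional equation and contour shift \cite{As,KM,Ko}. Applying $q$-difference
operators to a parameter of an identity is the ``parameter augmentation'' of Chen and
Liu \cite{CL}, and Lemma~\ref{deriv} is an instance of the $q$-Leibniz rule. The
expansions in Lemma~\ref{bases} are classical; for the passage through Chebyshev
polynomials, compare \cite{CZ}.

Section~\ref{others} proves the other three general moment formulas of \cite{KS} with
the same tools. It is not needed for Theorem~\ref{main}.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection*{Step 1. The Askey--Wilson integral as a function of $a$}
Let $J(a)=\int w>0$. A reader who grants the Askey--Wilson integral, as \cite{KS}
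does, may skip the proof of the first lemma.

\begin{lemma}\label{AWint}
$J(a)=J(0)\,(abcd)_\infty/(ab,ac,ad)_\infty$.
\end{lemma}

\begin{proof}
Let $V(z)=\prod_\xi(1-\xi z)$. The function
\[
g(z)=\frac{V(z)\,w}{z(1-z^2)}
=\frac{(qz^2,z^{-2})_\infty}{z\prod_\xi(q\xi z,\xi/z)_\infty}
\]
is analytic on $1\le|z|\le1/q$, and
\[
g(z/q)=\Bigl(\frac qz-z\Bigr)
\frac{(z^2,q^2z^{-2})_\infty}{\prod_\xi(\xi z,q\xi/z)_\infty}=-g(1/z).
\]
By Cauchy's theorem $\int g(z)=\int g(z/q)$, so $\int\bigl(g(z)+g(1/z)\bigr)=0$. Now
\begin{align*}
a\,\frac{g(z)+g(1/z)}{w}&=a\,\frac{z^{-2}V(z)-z^2V(1/z)}{z^{-1}-z}\\
&=(1-ab)(1-ac)(1-ad)-(1-abcd)(1-az)(1-a/z),
\end{align*}
because the last two expressions are linear in $z+1/z$ with slope $a(1-abcd)$ and
agree at $z=a$. Multiplying by $w$ and integrating gives
\[
(1-ab)(1-ac)(1-ad)\,J(a)=(1-abcd)\,J(aq).
\]
Iterate this, and use $J(aq^N)\to J(0)$.
\end{proof}

Let $w_0$ be the weight $w$ at $a=0$, and define
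\[
F_{u,v}(a)=\frac{(aduv)_\infty}{(au,av)_\infty}.
\]
Then $F_{z,1/z}(a)\,w_0=(ad)_\infty w$, so Lemma~\ref{AWint} says that
\begin{equation}\label{same}
\int F_{z,1/z}(a)\,w_0=J(0)\,F_{b,c}(a).
\end{equation}
Neither $w_0$ nor $J(0)$ depends on $a$.

\subsection*{Step 2. Differentiate}
Let $Df(a)=\bigl(f(a)-f(aq)\bigr)/a$, and put
\[
S_j(u,v)=\sum_{\beta+\gamma=j}\qb j\beta u^\beta v^\gamma(av)_\beta(du)_\gamma .
\]

\begin{lemma}\label{deriv}
$D^jF_{u,v}=F_{u,v}\,S_j(u,v)/(aduv)_j$.
\end{lemma}

\begin{proof}
The claim is that $D^jT_{0,0}=\sum_{\beta+\gamma=j}\qb j\beta T_{\beta,\gamma}$, where
\[
T_{\beta,\gamma}(a)=u^\beta v^\gamma(du)_\gamma
\frac{(aduvq^{\beta+\gamma})_\infty}{(au,avq^\beta)_\infty}.
\]
Multiply the identity
\begin{equation}\label{key}
\frac{(1-aduvq^{\beta+\gamma})-(1-au)(1-avq^\beta)}{a}
=u(1-avq^\beta)+q^\beta v(1-duq^\gamma)
\end{equation}
by $T_{\beta,\gamma}/(1-aduvq^{\beta+\gamma})$. The result is
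\[
DT_{\beta,\gamma}=T_{\beta+1,\gamma}+q^\beta T_{\beta,\gamma+1}.
\]
The claim follows by induction from
$\qb{j+1}{\beta}=\qb{j}{\beta-1}+q^\beta\qb j\beta$.
\end{proof}

Since $D^jf(a)$ is a linear combination of $f(a),\dots,f(aq^j)$, the operator $D^j$
commutes with the integral. Apply it to \eqref{same}, use Lemma~\ref{deriv} on both
sides, and divide by \eqref{same}. With $Q_j=S_j(z,1/z)$, we get
\begin{equation}\label{LQ}
L(Q_j)=\frac{(ad)_j}{(abcd)_j}\,S_j(b,c)
=\frac{(ad)_j}{(abcd)_j}\sum_{\beta+\gamma=j}\qb j\beta
b^\beta c^\gamma(ac)_\beta(bd)_\gamma .
\end{equation}

\subsection*{Step 3. Expand $x^n$ in the $Q_j$}
Put
\[
U_k=\sum_{i+j=k}z^{i-j},\qquad H_m=\sum_{i+j=m}\qb mi z^{i-j}\qquad(i,j\ge0).
\]
The $U_k$, $H_m$ and $Q_j$ are the Chebyshev, $q$-Hermite and Al-Salam--Chihara
polynomials, but we need only their definitions.

\begin{lemma}\label{bases}
We have
\begin{align}
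(2x)^n&=\sum_{k=0}^nC(n,k)\,U_k,\label{xU}\\
U_k&=\sum_{0\le t\le k/2}(-1)^tq^{\binom{t+1}2}\qb{k-t}{t}H_{k-2t},\label{UH}\\
H_m&=\sum_{\alpha+j+\delta=m}\qb{m}{\alpha,j,\delta}a^\alpha d^\delta\,Q_j.\label{HQ}
\end{align}
\end{lemma}

\begin{proof}
For $r\ge0$, the coefficient of $z^{\pm r}$ on the right of \eqref{xU} telescopes to
$\binom n{(n-r)/2}$. This is its coefficient in $(z+1/z)^n$.

For $i+j=k$, we have $\qb{k-t}t\qb{k-2t}{i-t}=\qb it\qb{i+j-t}{j-t}$. So by
\eqref{qbin} the coefficient of $z^{i-j}$ on the right of \eqref{UH} is
\[
\sum_t(-1)^tq^{\binom{t+1}2}\qb it\qb{i+j-t}{j-t}
=[y^j]\frac{(qy)_i}{(y)_{i+1}}=[y^j]\frac1{1-y}=1.
\]

Finally, \eqref{qbin} gives
\[
\sum_{m\ge0}\frac{H_my^m}{(q)_m}=\frac1{(yz,y/z)_\infty},\qquad
\sum_{j\ge0}\frac{Q_jy^j}{(q)_j}=\frac{(ay,dy)_\infty}{(yz,y/z)_\infty}.
\]
The first series is the second times $1/(ay,dy)_\infty$. Comparing coefficients of
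$y^m$ gives \eqref{HQ}.
\end{proof}

By \eqref{xU}, \eqref{UH} and the definition of $\op$,
\begin{equation}\label{xH}
(2x)^n=\sum_m\op(n,m)H_m .
\end{equation}
Substitute \eqref{HQ}, apply $L$, and use \eqref{LQ}. Since
$\qb m{\alpha,j,\delta}\qb j\beta=\qb m{\alpha,\beta,\gamma,\delta}$ when
$j=\beta+\gamma$, the result is Theorem~\ref{main}. \qed

\begin{remark}
In \cite{KS}, $\op(n,m)$ is also described as $(1-q)^{(n-m)/2}\sum q^{\mathrm{cr}}$.
This sum is over matchings of $n$ points with $m$ fixed points, and a fixed point under
an arc counts as a crossing. That description follows too. The generating function
above gives $2xH_m=H_{m+1}+(1-q^m)H_{m-1}$, so \eqref{xH} gives
\[
\op(n+1,m)=\op(n,m-1)+(1-q^{m+1})\op(n,m+1),\qquad \op(n,-1)=0.
\]
The matching sum has the same recurrence and initial values. Indeed, the last point is
either fixed or joined to one of $m+1$ fixed points, and these $m+1$ choices add
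$0,1,\dots,m$ crossings.
\end{remark}

\section{The other general formulas of Kim and Stanton}\label{others}

By \eqref{xU}, $2^n\mu_n=\sum_kC(n,k)L(U_k)$. Each of the remaining formulas is
therefore given by an evaluation of $L(U_k)$. For an indeterminate $A$ put
\begin{align*}
E_{k,m}(A)&=(-1)^m\sum_{p+r=k}A^{p-r}q^{\binom{m+1}2-mr}\qb{m+p}m\qb rm,\\
R_m(A)&=\sum_{j=0}^m(-1)^jq^{\binom j2}\qb mj
\frac{1-A^2q^{2j-1}}{(A^2q^{j-1})_{m+1}}\,\Pi_{m,j}(A),\qquad
\Pi_{m,j}(A)=\prod_\xi\xi^j(A/\xi)_j(A\xi q^j)_{m-j}.
\end{align*}
In standard notation, term by term,
\[
R_m(A)=\frac{(aA,bA,cA,dA)_m}{(A^2)_m}\;
{}_8W_7(A^2/q;A/a,A/b,A/c,A/d,q^{-m};q,abcdq^m).
\]

\begin{theorem}[Kim and Stanton]\label{second}
For all $k\ge0$,
\begin{align}
L(U_k)&=\sum_{m=0}^k\frac{(ab,ac,ad)_m}{(abcd)_m}\,E_{k,m}(a),\label{f1}\\
L(U_k)&=\sum_{\alpha+\beta+\gamma+\delta+2t=k}a^\alpha b^\beta c^\gamma d^\delta
\frac{(ac)_\beta(bd)_\gamma}{(abcd)_{\beta+\gamma}}(-1)^tq^{\binom{t+1}2}\notag\\
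&\qquad\qquad\times\qb{\alpha+\beta+\gamma+t}{\alpha}
\qb{\beta+\gamma+\delta+t}{\beta,\gamma,\delta+t}
\qb{\delta+\alpha+t}{\delta},\label{f2}\\
L(U_k)&=\sum_{m=0}^k\frac{R_m(A)}{(abcd)_m}\,E_{k,m}(A).\label{f3}
\end{align}
In \eqref{f2}, $\alpha,\beta,\gamma,\delta\ge0$ and $t\in\mathbb Z$; nonzero terms have
$-k\le t\le k/2$.
\end{theorem}

These give Theorems 2.2, 5.8 and 2.10 of \cite{KS} respectively, where the index $s$
is $(n-k)/2$. The case $c=0$ of \eqref{f2} gives their Theorem 2.3, after renaming
the parameters.

We prove \eqref{f1} with a Newton series, as was done for the double sum formula in
\cite{GITZ,GZ}. The case $c=0$ of \eqref{f2} is then a coefficient extraction, as in
\cite{KS}. The passage to general $c$ is immediate from \eqref{LQ}, so the
$q$-Saalsch\"utz sum used in \cite{KS} is not needed. For \eqref{f3}, the contour shift
of Lemma~\ref{AWint} replaces the Nassrallah--Rahman integral.

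\begin{proof}[Proof of \eqref{f1}]
Let $\phi(y)=(1-yz)(1-y/z)$, so that $1/\phi(y)=\sum_kU_ky^k$. From
$\phi(y)-(y/A)\phi(A)=(1-Ay)(1-y/A)$ we get
\[
\frac1{\phi(y)}=\frac1{(1-Ay)(1-y/A)}\Bigl(1-\frac yA\,\frac{\phi(A)}{\phi(y)}\Bigr).
\]
Iterating with $Aq,Aq^2,\dots$ in place of $A$ gives, as formal power series in $y$,
\[
\frac1{\phi(y)}=\sum_{m\ge0}
\frac{(-y/A)^mq^{-\binom m2}(Az,A/z)_m}{(Ay)_{m+1}(yq^{-m}/A)_{m+1}}.
\]
By \eqref{qbin}, the coefficient of $y^k$ is
\begin{equation}\label{newton}
U_k=\sum_{m=0}^kE_{k,m}(A)\,(Az,A/z)_m .
\end{equation}
Take $A=a$. By Lemma~\ref{AWint},
$L\bigl((az,a/z)_m\bigr)=J(aq^m)/J(a)=(ab,ac,ad)_m/(abcd)_m$.
\end{proof}

\begin{proof}[Proof of \eqref{f2}]
By \eqref{UH}, \eqref{HQ} and \eqref{LQ},
\begin{equation}\label{K}
L(U_k)=\sum_jK_{k,j}\,\frac{S_j(b,c)}{(abcd)_j},
\end{equation}
where $K_{k,j}$ does not depend on $b$ or $c$. Since $S_j(b,0)=b^j$, we can read off
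$K_{k,j}$ as the coefficient of $b^j$ in \eqref{f1} at $c=0$. Thus, by \eqref{qbin},
\[
K_{k,j}=\sum_{\delta\ge0}\ \sum_{\substack{p+r=k\\p,r\ge0}}
(-1)^{j+\delta}a^{p-r+j+\delta}d^\delta q^{\binom j2+\binom\delta2}
\sum_m(-1)^mq^{\binom{m+1}2-mr}\qb rm\qb mj\qb{m+p}m\qb m\delta .
\]
Only $r\ge\max(j,\delta)$ contributes. We have
\[
\qb rm\qb mj=\qb rj\qb{r-j}{r-m},\qquad
\qb{m+p}m\qb m\delta=\qb{p+\delta}\delta\qb{m+p}{m-\delta},
\]
and $\binom{m+1}2-mr=\binom{r-m}2-\binom r2$. So by \eqref{qbin} the sum over $m$ is
\[
(-1)^rq^{-\binom r2}\qb rj\qb{p+\delta}\delta\;
[y^{r-\delta}]\frac{(y)_{r-j}}{(y)_{p+\delta+1}}.
\]
Define $t$ and $\alpha$ by $r=j+\delta+t$ and $p=\alpha+t$. If $\alpha<0$, the last
quotient is a polynomial of degree $t-p-1<r-\delta$, and the coefficient is zero. If
$\alpha\ge0$, the quotient is $1/(yq^{\delta+t})_{\alpha+1}$, and the coefficient is
$q^{(\delta+t)(j+t)}\qb{\alpha+j+t}\alpha$. Since
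$\binom j2+\binom\delta2-\binom r2+(\delta+t)(j+t)=\binom{t+1}2$, we obtain
\[
K_{k,j}=\sum_{\alpha+\delta+2t=k-j}a^\alpha d^\delta(-1)^tq^{\binom{t+1}2}
\qb{\alpha+j+t}\alpha\qb{j+\delta+t}j\qb{\delta+\alpha+t}\delta .
\]
The three $q$-binomial coefficients enforce the conditions $r\ge\delta$, $r\ge j$ and
$p\ge0$. Substituting in \eqref{K} gives \eqref{f2}.
\end{proof}

\begin{proof}[Proof of \eqref{f3}]
By \eqref{newton}, it suffices to show that
$N_m(A)=(abcd)_mL\bigl((Az,A/z)_m\bigr)$ equals $R_m(A)$. For indeterminates $A,B$,
\begin{multline*}
\frac{z^{-2}V(z)(1-Bz)(1-A/z)-z^2V(1/z)(1-B/z)(1-Az)}{z^{-1}-z}\\
=\frac{V(B)\phi(A)}{B(1-AB)}-\frac{A^3V(1/A)\phi(B)}{1-AB}
-\Bigl(\frac1B-\frac{abcd}A\Bigr)\phi(A)\phi(B).
\end{multline*}
Indeed, both sides are quadratic in $z+1/z$ with leading coefficient $abcdB-A$, and
they agree at $z=B$ and at $z=1/A$.

Set $B=Aq^m$ and multiply by $w\,(Az,A/z)_m/\phi(A)$. The left side becomes
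$g(z)h(z)+g(1/z)h(1/z)$, where $h(z)=(qAz,A/z)_m$. Since $h(z/q)=h(1/z)$, this has
integral zero, exactly as in Lemma~\ref{AWint}. Hence
\[
(1-A^2q^m)N_{m+1}(A)=V(Aq^m)N_m(A)-q^mA^4V(1/A)N_m(qA).
\]
As $N_0=R_0=1$, it remains to check this recurrence for $R_m$. We have
\[
V(Aq^m)\Pi_{m,j}(A)=\Pi_{m+1,j}(A),\qquad
A^4V(1/A)\Pi_{m,j-1}(qA)=\Pi_{m+1,j}(A).
\]
So the recurrence holds term by term, provided that
\[
(1-A^2q^m)\qb{m+1}j=(1-A^2q^{m+j})\qb mj+q^{m+1-j}(1-A^2q^{j-1})\qb m{j-1}.
\]
The coefficients of $A^0$ and $A^2$ here are the two $q$-Pascal rules.
\end{proof}

\end{document}
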